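# SYNCHRONIZATION OF SPATIOTEMPORAL CHAOS BEYOND THE REGION OF MEASUREMENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that time series from a few sites can synchronize an entire chaotic coupled map lattice. For the diffusively coupled Hénon lattice, scalar data from four adjacent sites suffice for every orbit in the trapping region, with error bounds independent of the lattice size. Noise of strength $\gamma$ limits the synchronized region to a depth of order $\ln(1/\gamma)$, and no scheme achieves a larger order. At weak coupling $\epsilon$ the optimal depth is asymptotic to $\ln(1/\gamma)/\ln(1/\epsilon)$. For a logistic ring and almost every initial condition, the series at a single site determines both parameters and, up to reflection, the eventual state.

## 1 Introduction

**An extended chaotic system can rarely be measured everywhere, so one would like to know how much of it can be synchronized from data taken in one small region. Parekh, Ravi Kumar and Kulkarni [1] studied this question numerically, applying drive–response synchronization [2] to two coupled map lattices (CMLs) [3]. They could reach stable states and estimate parameters from sub-system data. Chaotic states, however, synchronized only inside the measured sub-system, and they suggested that data from the whole domain are needed to do more. We show that local data are in fact enough. In a chain of invertible maps, two adjacent sites synchronize a region that grows linearly in time, however long the chain (Theorem 3). Noise halts this growth at a logarithmic depth, which is optimal (Theorems 2 and 4). For the non-invertible logistic lattice, one site determines the parameters and the state up to symmetry, and an exact response system with finite memory exists (Theorems 1 and 5).**

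Both lattices have the form

$$x_{n+1}=Af(x_n),\qquad A=(1-\epsilon)I+\epsilon W,\qquad (Wy)(i)=\tfrac12\,[y(i-1)+y(i+1)], \tag{1}$$

where $f:\mathbb R^m\to\mathbb R^m$ acts site by site and $0<\epsilon\le1$. The sites are the integers, and a ring of $N\ge3$ sites is an $N$-periodic state. The logistic lattice (LCML) has

$$f(x)=1-\alpha x^2, \tag{2}$$

with $\alpha=1.9$ and $\epsilon=0.4$ in [1]. The Hénon lattice (HCML) has

$$f(x_1,x_2)=(1-\alpha x_1^2+x_2,\ \beta x_1), \tag{3}$$

with $\alpha=1.4$, $\beta=0.3$, and $\epsilon=0.3$ or $0.4$.

If $f$ maps a compact convex set $Q$ into itself, then (1) preserves the states with values in $Q$. For the LCML we take $Q=[-1,1]$. For the HCML we take Hénon's trapping quadrilateral [4], with vertices $(-1.33,0.42)$, $(1.32,0.133)$, $(1.245,-0.14)$ and $(-1.06,-0.5)$. In both cases the interior of $Q$ contains an unstable fixed point $p$ of $f$. Its leading multiplier is $\lambda\approx-1.93$ for (2) and $\lambda\approx-1.92$ for (3).

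By a *response* we mean any rule that computes an estimate $\hat x_n$ from the data up to time $n$. Our responses are computed models, all of whose variables may be reset. This is more freedom than in [1], where the data are substituted at the measured sites and a parameter is adapted.

Lai and Grebogi [5] synchronized logistic lattices numerically by linking variables and adding feedback. The closest work on the role of noise concerns the dual problem of control. Grigoriev, Cross and Schuster [6] stabilized a homogeneous state with two adjacent pinning sites, and gave linearized estimates, logarithmic in the noise, of the controllable length. Olbrich, Hegger and Kantz [7] found that a local series of a weakly coupled lattice reveals one more site for each further factor of the coupling in resolution. Theorem 4 gives two-sided bounds of this form for the nonlinear tracking of arbitrary orbits. Noise magnification has also been computed for finite networks [8], and a recent study of regional synchronization [9] bounds the error only inside the region and for a finite time.

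Embedding theorems [10] and Joly's single-cell theorem [11] require generic dynamics or generic observables, so they do not cover a given symmetric lattice. Symmetry is a known obstacle to observability [12]. Theorem 1 shows that it is the only obstacle for typical orbits of the LCML. We borrow the iteration of a CML along the space axis from [13], the notion of dead-beat synchronization from [14], and the algebraic treatment of outputs from [15].

Section 2 analyzes what a local record does and does not determine. Section 3 constructs the response systems and treats unknown parameters.

## 2 Analysis of Sub-system Time Series

We begin with invertible local maps.

**(H)** The map $f$ is a bijection of $\mathbb R^m$. In some norm $|\cdot|$, $f$ has Lipschitz constant $L>1$ and $f^{-1}$ has Lipschitz constant $L'$.

We allow both model error and measurement noise. The driving system and its data $x'_n(0),x'_n(1)$ satisfy

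$$x_{n+1}=Af(x_n)+\xi_n,\qquad |x_n(i)|\le D,\qquad |\xi_n(i)|\le\gamma,\qquad |x'_n(i)-x_n(i)|\le\gamma\ \ (i=0,1), \tag{4}$$

with $0\le\gamma\le1$. Let $d(i)$ be the distance from $i$ to $\{0,1\}$. Set $u_n(i)=x'_n(i)$ for $i=0,1$, and solve (1) for the next site:

$$u_n(i+1)=f^{-1}\Big(\tfrac2\epsilon\big[u_{n+1}(i)-(1-\epsilon)f(u_n(i))\big]-f(u_n(i-1))\Big),\qquad i\ge1. \tag{5}$$

The mirror image of (5) is used to the left of the window.

**Lemma 1.** *Assume (H), and let $K\ge4L'(1+L)/\epsilon$. Then $u_n(i)$ uses only data up to time $n+d(i)$, and $|u_n(i)-x_n(i)|\le\gamma K^{d(i)}$.*

*Proof.* Each step in space uses one further step in time. The true orbit obeys (5) with $x_{n+1}(i)-\xi_n(i)$ in place of $u_{n+1}(i)$. Suppose the errors at the two preceding sites are at most $E$ at all times, with $E\ge\gamma$. Then the error at the new site is at most $L'[(2/\epsilon)(2+L)+L]E\le KE$. Induction on $d(i)$ completes the proof. ∎

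For the LCML, eq. (5) loses a sign at every site and every time. We turn these sign ambiguities into a tool, and it costs nothing to work on a general graph.

Let $W$ be any $N\times N$ stochastic matrix with zero diagonal. Call $(\alpha,\epsilon)$ *admissible* if $\alpha\ne0$, $0<\epsilon<1/2$, and row $0$ of $A^{-1}$ has no zero entry. The last condition is mild:

- **Rings.** It always holds. With $S$ the shift, $A$ is a multiple of $(I+\rho S)(I+\rho S^{-1})$ for some $0<\rho<1$. Hence $(A^{-1})_{0j}$ is a nonzero multiple of $(-\rho)^j+(-\rho)^{N-j}\neq0$.
- **Connected graphs, in any dimension.** It fails for at most finitely many $\epsilon$. Indeed, each entry of $A^{-1}=(1-\epsilon)^{-1}\sum_k(-\epsilon W/(1-\epsilon))^k$ is a nonzero rational function of $\epsilon$.

A *symmetry* is a permutation matrix that commutes with $W$ and fixes site $0$. On a ring the symmetries are the identity and the reflection $i\mapsto-i$. An orbit is *non-degenerate* if no nonzero polynomial vanishes at all its points.

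**Theorem 1.** *Let $x_n$ and $\hat x_n$ be orbits of the LCML on the same graph, with admissible parameters $(\alpha,\epsilon)$ and $(\hat\alpha,\hat\epsilon)$. Suppose that $x_n$ is non-degenerate and that $\hat x_n(0)=x_n(0)$ for all $n\ge0$. Then $\hat\alpha=\alpha$, $\hat\epsilon=\epsilon$, and there is a symmetry $P$ with $\hat x_n=Px_n$ for all large $n$. Lebesgue-almost every initial state has a non-degenerate orbit.*

*Proof.* Write the lattice map as $F(x)=\mathbf 1-\alpha Ax^2$, with the square taken componentwise, and define $\hat F$ likewise.

The complex pairs $(x,\hat x)$ that produce the same series at site $0$ form an algebraic set, which contains every pair $(x_n,\hat x_n)$. It has finitely many irreducible components. Hence one of them, $V$, contains a family of these pairs whose first members are Zariski dense in $\mathbb C^N$.

Let $X,\hat X$ be the coordinate functions on $V$, regarded in an algebraic closure $\Omega$ of its function field. Put $X_n=F^n(X)$ and $\hat X_n=\hat F^n(\hat X)$. Steps 1–5 use only two facts: the components of $X$ are algebraically independent over $\mathbb C$, and

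$$Z_n:=X_n(0)=\hat X_n(0)\qquad(n\ge0).$$

Define the fields

$$\mathcal K_n=\mathbb C(X_n),\qquad \mathcal O_n=\mathbb C(Z_n,Z_{n+1},\dots)\subset\mathcal K_n .$$

*Step 1: sign changes.* With $B=(\alpha A)^{-1}$ we have

$$X_n^2=B(\mathbf 1-X_{n+1}). \tag{6}$$

Thus each $X_n$ has algebraically independent components, and $\mathcal K_{n+1}=\mathbb C(X_n^2)$. The extension $\mathcal K_n/\mathcal K_{n+1}$ has degree $2^N$, and its automorphisms are the sign changes of the components of $X_n$. The substitution $\sigma:X\mapsto F(X)$ maps $\mathcal K_n$ isomorphically onto $\mathcal K_{n+1}$, and $\mathcal O_n$ onto $\mathcal O_{n+1}$.

For a set $U$ of sites, let $\tau_U$ be the automorphism of $\mathcal K_1$ that changes the sign of $X_1(j)$ for $j\in U$. It fixes $\mathcal K_2$. By (6), $Z_0^2\in\mathcal K_1$ and

$$\tau_U(Z_0^2)=Z_0^2+2\sum_{j\in U}g_j,\qquad g_j=B_{0j}X_1(j). \tag{7}$$

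*Step 2: the data leave only a finite ambiguity.* The fields $\mathcal O_2\subset\mathcal O_0$ are isomorphic over $\mathbb C$, so they have the same finite transcendence degree. Hence $Z_0^2$ is algebraic over $\mathcal O_2$. So is $\tau_{\{j\}}(Z_0^2)$, because $\tau_{\{j\}}$ fixes $\mathcal O_2$.

Since $B_{0j}\ne0$, eq. (7) shows that every $X_1(j)$ is algebraic over $\mathcal O_2$. Therefore $\mathcal O_0$ has transcendence degree $N$, and $[\mathcal K_0:\mathcal O_0]$ is finite. As $\mathcal O_0\subset\mathbb C(\hat X)$, the components of $\hat X$ are algebraically independent too. Every statement about $X$ now has a counterpart for $\hat X$.

*Step 3: the conjugates of $Z_0^2$.* Computing $[\mathcal K_0:\mathcal O_1]$ in two ways gives

$$[\mathcal K_0:\mathcal O_0]\,[\mathcal O_0:\mathcal O_1]=2^N[\mathcal K_1:\mathcal O_1].$$

The isomorphism $\sigma$ shows that $[\mathcal K_1:\mathcal O_1]=[\mathcal K_0:\mathcal O_0]$. Hence $\mathcal O_0=\mathcal O_1(Z_0)$ has degree $2^N$ over $\mathcal O_1$. Since $Z_0^2\in\mathcal K_1$ but $Z_0\notin\mathcal K_1$, the element $Z_0^2$ has degree exactly $2^{N-1}$ over $\mathcal O_1$.

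If $0\notin U$, then $\tau_U$ fixes $Z_1$ and $\mathcal K_2$, and so it fixes $\mathcal O_1$. The $2^{N-1}$ elements (7) with $0\notin U$ are distinct. They are therefore *all* the roots in $\Omega$ of the minimal polynomial of $Z_0^2$ over $\mathcal O_1$.

*Step 4: recovery of the hidden sites.* That minimal polynomial depends only on the data. So the families $(g_j)_{j\ne0}$ and $(\hat g_j)_{j\ne0}$ have the same set of subset sums.

The $g_j$ are linearly independent. They are thus exactly the nonzero subset sums that are not the sum of two nonzero subset sums, and the same holds for the $\hat g_j$. The two families therefore coincide up to order.

It follows that $\hat X_1=P_1X_1$, where $P_1$ is a constant matrix with one nonzero entry in each row and column, and $(P_1)_{00}=1$. Starting from time $n-1$ gives, in the same way, $\hat X_n=P_nX_n$ for every $n\ge1$.

*Step 5: recovery of the parameters.* The two evolution laws give

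$$P_{n+1}(\mathbf 1-\alpha AX_n^2)=\mathbf 1-\hat\alpha\hat A(P_nX_n)^2\qquad(n\ge1).$$

Comparing constant terms yields $P_{n+1}\mathbf 1=\mathbf 1$, so $P_2$ and $P_3$ are permutation matrices. For $n=2$ the quadratic terms give $\alpha P_3A=\hat\alpha\hat AP_2$. Row sums show that $\hat\alpha=\alpha$, and so $\hat A=P_3AP_2^{-1}$.

In both $A$ and $\hat A$, the entries exceeding $1/2$ are exactly the diagonal ones. Keeping only these entries gives $(1-\hat\epsilon)I=(1-\epsilon)P_3P_2^{-1}$. Thus $\hat\epsilon=\epsilon$ and $P_3=P_2=:P$, and then $PW=WP$.

We have proved the polynomial identity $\hat F^2(\hat x)=PF^2(x)$ on $V$. It holds at some pair $(x_n,\hat x_n)$, and it persists afterwards because $P$ commutes with $F$.

It remains to show that almost every orbit is non-degenerate. This is a special case of a principle of Amerik and Campana [16], and we give a direct proof. Let $m_1,\dots,m_r$ be the monomials up to a given degree. Suppose that a nontrivial relation

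$$\sum_a c_a\,m_a(X_n)=0,\qquad c_a\in\mathcal K_0,$$

holds for all large $n$. Choose one with the fewest terms, and make one coefficient equal to $1$. Applying $\sigma$ and subtracting gives a shorter relation, so $c_a\circ F=c_a$ for every $a$.

Since $A$ is invertible, $F$ extends to a finite self-map of projective space given by quadratic forms. Composition with $F$ therefore doubles the degree of a rational function. So the $c_a$ are constants, which contradicts the algebraic independence of the components of $X_n$.

Hence some $r\times r$ minor of the array $(m_a(X_n))$ is a nonzero polynomial in $X$. For initial states outside its zero set, no nonzero polynomial of the given degree vanishes along the orbit. A countable union of such zero sets has measure zero. ∎

We now ask what a noisy record cannot determine. No invertibility is needed here.

**(U)** The map $f$ sends a compact convex set $Q$ into itself and is $C^2$ near a fixed point $p$ in the interior of $Q$. The matrix $J=Df(p)$ is diagonalizable over $\mathbb R$, and its eigenvalue $\lambda$ of largest modulus has $|\lambda|>1$.

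Both (2) and (3) satisfy (U) at the parameters of [1]. Until the end of this section we use a norm in which $\|J\|=|\lambda|$, and we let $v$ be a unit eigenvector for $\lambda$. The change of norm affects only constants. For a weight $0<\omega(i)\le1$, write $\|e\|_\omega=\sup_i|e(i)|/\omega(i)$.

**Lemma 2.** *Assume (U). Let $\|A\|_\omega\le b$ with $b\ge1$. Let the scalar profiles $\phi_n$, $n\le0$, satisfy $\phi_{n+1}=A\phi_n$ and $\|\phi_n\|_\omega\le ca^n$, where $a>0$ and $|\lambda|a^2>b$. Put $r=|\lambda|a>1$. For all small $\eta>0$ there is an orbit $p+e_n$ of (1), defined for $n\le0$ and with values in $Q$, such that*

$$\|e_n\|_\omega\le2c\eta r^n,\qquad \|e_n-\eta\lambda^n\phi_nv\|_\omega\le c'\eta^2r^{2n}. \tag{8}$$

*It depends continuously on $(\phi_n)$ in the norm $\sup_n a^{-n}\|\phi_n\|_\omega$. The constant $c'$ and the range of $\eta$ depend only on $f,Q,a,b,c$.*

*Proof.* We use the Lyapunov–Perron method. Put $h(e)=f(p+e)-p-Je$. Near $0$,

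$$|h(e)-h(e')|\le c_0\max(|e|,|e'|)\,|e-e'| .$$

A solution of

$$e_n=\eta\lambda^n\phi_nv+\sum_{s<n}(AJ)^{n-1-s}A\,h(e_s) \tag{9}$$

gives an orbit. Consider the ball $\sup_nr^{-n}\|e_n\|_\omega\le2c\eta$. Since $\omega\le1$ and $r^2>|\lambda|b$, on this ball the sum in (9) has norm at most

$$bc_0(2c\eta)^2\sum_{s<n}(|\lambda|b)^{n-1-s}r^{2s}=\frac{4bc_0c^2}{r^2-|\lambda|b}\,\eta^2r^{2n}.$$

The same calculation gives it a Lipschitz constant $O(\eta)$. For small $\eta$, the right side of (9) is thus a uniform contraction of the ball, and all the assertions follow. ∎

**Theorem 2.** *Assume (U), and fix a window of $w$ consecutive sites of the infinite chain. For each $0<\gamma<1/2$ there are two exact orbits in $Q$, defined for $n\le0$, with two properties. Their values in the window differ by at most $\gamma$ at all times. At time $0$ they differ by at least $\delta_0$ at some site within distance $\ell$ of the window. One may take:*

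*(a) $\ell=Cw\ln(1/\gamma)$, with $C$ and $\delta_0>0$ depending only on $f$, $Q$ and $\epsilon$;*

*(b) for $\epsilon<\epsilon_0$, $\ell=\lceil\ln(1/\gamma)/\ln(\epsilon_0/\epsilon)\rceil$, with $\epsilon_0$ and $\delta_0>0$ depending only on $f$ and $Q$.*

*Proof.* (a) Let the window contain site $0$. Take $\omega\equiv1$, $b=1$ and $|\lambda|^{-1/2}<a<a_1<1$. Let $\chi\ge0$ be smooth and even, with integral $1$, and supported in a small interval about $0$ on which $\mathsf A(q)=1-\epsilon+\epsilon\cos q\ge a_1$. Define

$$\psi_n(i)=\int\chi(q)\,\mathsf A(q)^n\cos(qi)\,dq,\qquad n\le0 .$$

Then $A\psi_n=\psi_{n+1}$ and $\psi_0(0)=1$. Two integrations by parts bound $|\psi_n(i)|$ by a constant times $(1+n^2)a_1^n/(1+i^2)$. Hence $\sum_i|\psi_n(i)|\le ca^n$.

Choose an integer $R\ge1$ with $\sum_{|i|\ge R}|\psi_0(i)|\le1/2$. Put $k=\lceil\ln(1/\gamma)/\ln r\rceil$ and $M=mwk+1$. For $\zeta$ on the boundary of the cube $[-1,1]^M$, apply Lemma 2 to

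$$\phi_n(i)=\sum_{j=1}^M\zeta_j\,\psi_n(i-jR),$$

and call the result $e^\zeta$.

The window values of $e^\zeta$ at the times $-k<n\le0$ define a continuous map from an $(M-1)$-sphere to $\mathbb R^{M-1}$. By the Borsuk–Ulam theorem, these values agree for some pair $\zeta,-\zeta$. For $n\le-k$, the two orbits differ by at most $4c\eta r^{-k}$, which is at most $\gamma$ if $4c\eta\le1$.

Some $j$ has $|\zeta_j|=1$, and then $|\phi_0(jR)|\ge1/2$. By (8), the two orbits differ at site $jR$ and time $0$ by at least $\eta-2c'\eta^2\ge\eta/2$. This site is within distance $MR\le Cw\ln(1/\gamma)$ of the window.

(b) Fix $0<\epsilon_0<1/2$ with $|\lambda|(1-2\epsilon_0)^2>1+\epsilon_0$. Let $i_0$ be a site at distance $\ell$ from the window, and take $\omega(i)=(\epsilon/\epsilon_0)^{|i-i_0|}$. Then $\|\epsilon W\|_\omega\le\epsilon_0$, so

$$\|A\|_\omega\le1+\epsilon_0,\qquad \|A^{-1}\|_\omega\le(1-2\epsilon_0)^{-1}.$$

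Let $\phi_0$ be the indicator of $i_0$, and let $\phi_n=A^n\phi_0$. Lemma 2 applies with $c=1$, $a=1-2\epsilon_0$ and $b=1+\epsilon_0$, none of which depends on $\epsilon$.

Compare the resulting orbit with the constant orbit $p$. In the window they differ by at most $2\eta(\epsilon/\epsilon_0)^\ell\le\gamma$. At site $i_0$ and time $0$ they differ by at least $\eta/2$. ∎

The same proof works on a ring with more than $2\ell+w$ sites, with $\psi_n$ periodized and distances measured on the ring.

## 3 Synchronization Beyond the Sub-system

Lemma 1 reconstructs distant sites, but only with a delay. To obtain the present state we must iterate the lattice forward, while errors enter from the part that has not been reconstructed. An error that advances one site at every step is multiplied by at most $\epsilon L/2$ per step. This suggests the condition $\epsilon L<2$. Under this condition, put

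$$K=\max\Big\{\frac{4L'(1+L)}{\epsilon},\ \frac{2L}{1-\epsilon L/2}\Big\},\qquad \Lambda=L\Big(1+\frac{\epsilon K}2\Big),\qquad \theta=1-\frac{\ln\Lambda}{\ln K}. \tag{10}$$

Since $\Lambda>1$ and $\Lambda/K=L/K+\epsilon L/2<1$, we have $0<\theta<1$.

The response at time $n$ is computed in three steps.

1. Set $k=\min\{n,\lceil\log_K(1/\gamma)\rceil\}$, or $k=n$ if $\gamma=0$.
2. Form the state $y$ with $y(i)=u_{n-k}(i)$ for $d(i)\le k$, and $y(i)=0$ elsewhere.
3. Iterate (1) $k$ times from $y$, and call the result $\hat x_n$.

By Lemma 1 this uses no data later than time $n$. It does not use the size of the lattice.

**Theorem 3.** *Assume (H) and $\epsilon L<2$. On every ring and on the infinite chain, for every drive and record satisfying (4),*

$$|\hat x_n(i)-x_n(i)|\le C\,K^{d(i)}\max(K^{-n},\gamma)^{\theta},\qquad C=\max(K,D)+\frac K{\Lambda-1}. \tag{11}$$

*Proof.* Use the norm $\|e\|=\sup_iK^{-d(i)}|e(i)|$. At most one neighbour of a site is farther from the window than the site itself, so $\|A\|\le1+\epsilon K/2$. One lattice step therefore turns an error of norm $E$ into one of norm at most $\Lambda E+\gamma$.

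Lemma 1 for $d(i)\le k$, and the bound $D$ for $d(i)>k$, give

$$\|y-x_{n-k}\|\le\max(\gamma,DK^{-k}).$$

The choice of $k$ ensures that $\gamma\le K^{1-k}$. Hence

$$\|\hat x_n-x_n\|\le\Lambda^k\Big[\max(\gamma,DK^{-k})+\frac\gamma{\Lambda-1}\Big]\le C(\Lambda/K)^k=CK^{-\theta k}.$$

Finally, $K^{-k}\le\max(K^{-n},\gamma)$. ∎

Without noise the error is at most $CK^{d(i)-\theta n}$. Every site then synchronizes exponentially fast, and the synchronized region spreads at a speed of at least $\theta$ sites per step. The drive may be chaotic, periodic or stationary.

On a ring of known size the condition $\epsilon L<2$ is unnecessary. Take $k=\lfloor N/2\rfloor$, fill the whole ring from Lemma 1, and iterate $k$ times. For $n\ge k$ the error is at most $\gamma L^k[K^k+1/(L-1)]$, with $K=4L'(1+L)/\epsilon$. It vanishes when $\gamma=0$.

On the infinite chain, the constant $2$ cannot be increased. Assume (U) with $\epsilon|\lambda|>2$, and let $i_1$ be the first site to the right of the window. Start from the constant state $p$ and displace the single site $i_1+n$ by $e_0$. After $t$ steps the disturbance has reached only the sites $i\ge i_1+n-t$. Its value at the leftmost of these obeys

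$$e_{t+1}=\tfrac\epsilon2\,[f(p+e_t)-p].$$

The origin is an unstable fixed point of this map. So for every $n$ we can choose $e_0$ on its unstable manifold such that $|e_n|$ has a fixed small positive size. Up to time $n$ the window shows only the value $p$, so no response can track site $i_1$ for all orbits, even without noise. For an increasing scalar map whose largest slope is attained at $p$, we have $|\lambda|=L$, and $\epsilon L=2$ is the exact threshold.

We next determine how far synchronization can extend when noise is present. Fix a tolerance $\delta$ and consider the infinite chain. Let $\ell^*(\gamma)$ be the largest $\ell$ for which some response achieves the following: after some fixed time, its error is at most $\delta$ at all sites with $d(i)\le\ell$, for every orbit in $Q$ and every measurement noise bounded by $\gamma$.

**Theorem 4.** *Assume (H), (U) and $\epsilon L<2$. For every sufficiently small $\delta$,*

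$$\frac\theta{\ln K}\le\liminf_{\gamma\to0}\frac{\ell^*(\gamma)}{\ln(1/\gamma)}\le\limsup_{\gamma\to0}\frac{\ell^*(\gamma)}{\ln(1/\gamma)}<\infty .$$

*As $\epsilon\to0$ with $\delta$ fixed, the lower and upper limits are both $(1+o(1))/\ln(1/\epsilon)$.*

*Proof.* By (11), any $\ell$ with $CK^\ell\gamma^\theta\le\delta$ is achieved. This gives the lower bound.

For the upper bound, shift the two orbits of Theorem 2 so that their final time is any prescribed time $n$. The exact record of one is an allowed noisy record of the other. Every response therefore errs by at least $\delta_0/2$ on one of them. For $\delta<\delta_0/2$, part (a) shows that the upper limit is finite, and part (b) bounds it by $1/\ln(\epsilon_0/\epsilon)$ when $\epsilon<\epsilon_0$.

For small $\epsilon$, eq. (10) gives $K=4L'(1+L)/\epsilon$, and $\Lambda$ does not depend on $\epsilon$. Thus $\theta\to1$ and $\ln K=\ln(1/\epsilon)+O(1)$. ∎

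We now apply these results to the HCML with $\alpha=1.4$ and $\beta=0.3$. Replace $x_1^2$ in (3) by $\min(x_1^2,1.33^2)$, which does not change $f$ on $Q$. The modified map has the inverse

$$f^{-1}(y_1,y_2)=\big(y_2/\beta,\ y_1-1+\alpha\min(y_2^2/\beta^2,\,1.33^2)\big).$$

In the norm $\max(|x_1|,10|x_2|)$, the Lipschitz constants of $f$ and $f^{-1}$ are at most

$$\max(3.724+0.1,\ 3)<3.83\qquad\text{and}\qquad 10+3.724/0.3<23 .$$

So (H) holds with $L=3.83$ and $L'=23$. The condition $\epsilon L<2$ holds for all $\epsilon\le0.52$, which includes both couplings used in [1].

Only the first variable needs to be measured, because

$$x_{2,n}(i)=\beta\,(Ax_{1,n-1})(i). \tag{12}$$

Scalar data at the four sites $-1,0,1,2$ thus give both variables at sites $0$ and $1$, from time $1$ on, with error at most $3\gamma$. Theorems 3 and 4 therefore hold for this scalar window, with $\gamma$ replaced by $3\gamma$ and time shifted by one step in (11).

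For the LCML we obtain a dead-beat response from Theorem 1. It needs the series $z_n=x_n(0)$, together with one sample at a neighbouring site to distinguish a state from its mirror image.

**Theorem 5.** *Consider the logistic ring with $N\ge3$, $\alpha\ne0$ and $0<\epsilon<1/2$, and put $T=N(N+1)/2-1$. There are a real rational map $\Phi$ and a nonzero polynomial $\Pi$ such that, on every orbit and whenever $\Pi(x_n)\ne0$, the denominators of $\Phi$ do not vanish and*

$$x_{n+T}=\Phi\big(z_n,\dots,z_{n+T},\ x_{n+T}(1)\big). \tag{13}$$

*Proof.* Let $X$ be a vector of indeterminates, and use the notation of the proof of Theorem 1. Put $\mathcal E_t=\mathbb C(Z_0,\dots,Z_t)$. If $Z_t$ is algebraic over $\mathcal E_{t-1}$, or belongs to it, then applying $\sigma$ shows that the same is true of all later $Z$'s.

Since $\mathcal O_0$ has transcendence degree $N$, it follows that $Z_0,\dots,Z_{N-1}$ are algebraically independent. As $Z_t$ has degree at most $2^t$, Bézout's inequality gives

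$$[\mathcal K_0:\mathcal E_{N-1}]\le2^{N(N-1)/2}.$$

Each strict inclusion in the chain $\mathcal E_{N-1}\subset\mathcal E_N\subset\cdots$ is an extension of degree at least two, and the chain is constant after its first equality. Hence $\mathcal O_0=\mathcal E_T$.

Let $\tau$ be an embedding of $\mathcal K_0$ in its algebraic closure that fixes $\mathcal O_0$ and $X_T(1)$. Steps 1–5 apply to $\hat X=\tau X$ and give $\tau X_T=PX_T$. The symmetry $P$ is not the reflection, because $X_T(-1)\ne X_T(1)$. So every such $\tau$ fixes $X_T$, and the components of $X_T$ lie in $\mathcal E_T(X_T(1))$.

This is (13) with complex coefficients. Clearing denominators and taking real or imaginary parts gives real coefficients. Let $\Pi$ be the product of the denominators, written as polynomials in $X$. ∎

A non-degenerate orbit has $\Pi(x_n)\neq0$ for some $n$, and noise-free synchronization is exact from time $n+T$ on. For almost every initial state one may take $n=0$. With noisy data, (13) has error $O(\gamma)$, uniformly on compact subsets of $\{\Pi\ne0\}$. Errors do not accumulate in time, because only the last $T+1$ times are used.

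Finally, suppose that the parameters are unknown. For the LCML, Theorem 1 shows that the noise-free series at one site determines $\alpha$ and $\epsilon$. For the HCML, eqs. (1), (3) and (12) give

$$x_{1,n+1}(0)=1-\alpha\,(Ax_{1,n}^2)(0)+\beta\,(A^2x_{1,n-1})(0). \tag{14}$$

This equation is linear in $(\alpha,\beta)$ and involves only the first variable at the five sites $-2,\dots,2$. Take two times at which the resulting $2\times2$ system has nonzero determinant $\Delta$. For small $\gamma$, solving it with the noisy data gives $\hat\alpha$ and $\hat\beta$ with error $O(\gamma/|\Delta|)$.

For the times $1$ and $2$, $\Delta$ is a polynomial in finitely many initial values. It is not identically zero, since it equals $\pm x_{1,1}^3$ on homogeneous orbits with $x_{1,0}=0$. So $\Delta\ne0$ for almost every choice of those values.

Now run the response with $\hat\alpha$ and $\hat\beta$. The drive satisfies (4) for the estimated map, with model error and measurement error $O(\gamma/|\Delta|)$. For small $\gamma$ the constants $L=3.83$ and $L'=23$ remain valid. Hence (11) holds with $\gamma$ replaced by $O(\gamma/|\Delta|)$. Five scalar signals thus give both parameters and the same logarithmic depth, whatever the size of the lattice.

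## 4 Conclusion

Synchronization of spatiotemporal chaos is not confined to the measured region. For the Hénon lattice of [1], noise-free scalar data from four sites synchronize the whole chain, and five sites suffice for typical initial states when $\alpha$ and $\beta$ are unknown. With noise, the best possible depth is of order $\ln(1/\gamma)$, and its leading constant is determined in the limit of weak coupling. For the logistic ring, the series at one site determines the parameters and, up to reflection, the eventual state of every non-degenerate orbit.

The results have three limitations. First, the constants in (10) are crude. At $\epsilon=0.3$ they give $\theta/\ln K\approx0.01$ for the HCML, so the guarantee is asymptotic in $\gamma$, and the exact constant at fixed coupling remains open. Second, the upper bound on the depth concerns responses that must work for all orbits, and we have not proved it for typical orbits alone. Third, for the logistic lattice we have no bound on the dependence of the noise amplification on $N$, so an analogue of Theorem 3 is still missing.
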